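# Exact lower critical field and global stability of the incommensurate Skyrmion crystal in the rotated ferromagnetic Heisenberg model in a Zeeman field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rotated ferromagnetic Heisenberg model of spin-orbit coupled lattice bosons in a longitudinal Zeeman field $h$. Its phase diagram has so far rested on trial states, spin wave theory and effective actions. For every spin $S\ge1$, we prove that the collinear Z-x state is the exact quantum ground state precisely up to the one-magnon field $h_{c1}$. No bound state or first order transition intervenes. The magnetization then rises as $(h-h_{c1})|\ln(h-h_{c1})|$, up to constants. For $S=1/2$ we confine the critical field to a narrow explicit window. In the classical limit we find all ground states in every nonzero field. The incommensurate Skyrmion crystal is obtained in closed form and shown to be the unique global minimum up to symmetry. All these results follow from one family of four-spin operators.

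## I. Introduction

Spin-orbit coupling (SOC) can frustrate a magnet even on a bipartite lattice. A simple example is the rotated ferromagnetic Heisenberg model (RFHM), which describes a Mott insulator of spinor bosons with $2S$ atoms per site [1]. On the SOC line $(\alpha=\pi/2,\ 0<\beta<\pi/2)$ and in a longitudinal field, it reads

$$
\mathcal H=-J\sum_i\Big[\tfrac12\big(S_i^+S_{i+x}^++e^{2i\beta}S_i^+S_{i+y}^-+{\rm h.c.}\big)-S_i^zS_{i+x}^z+S_i^zS_{i+y}^z\Big]-H\sum_iS_i^z. \tag{1}
$$

Sun, Ye and Liu [2] proposed its phase diagram. Below a field $h_{c1}$ lies the Z-x state, whose columns point alternately up and down. Above $h_{c2}$ lies a ferromagnet (FM). In between are an incommensurate Skyrmion crystal (IC-SkX) and two canted phases. Sun and Ye [3,4] later built effective actions for the commensurate to incommensurate (C-IC) transitions and studied their renormalization.

These works leave two questions open. First, $h_{c1}$ was located by the closing of the one-magnon gap. In frustrated ferromagnets this criterion often fails, because magnons bind or collapse at small $S$ [5]. Second, the IC-SkX was optimized within a three-parameter ansatz, with a numerical check on a $4\times4$ cell at $\beta=\pi/4$. This does not exclude vortex crystals or other textures. To our knowledge neither question has been settled.

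Put $h=H/2JS\ge0$, $\theta=2\beta$ and $\sigma=\sin\theta$. We measure energies in units of $JS^2$ and work on tori with even sides and $V$ sites. Our main results hold for all $0<\beta<\pi/2$:

1. For $S\ge1$, the Z-x states are ground states on all tori if and only if $h\le h_{c1}$. Below $h_{c1}$ they are the only ground states and have a gap uniform in $V$. For $S=1/2$ the same holds below $h_*=\sigma/\sqrt{1+\sigma^2}$ (Sec. III).
2. For $S\ge1$, the transition at $h_{c1}$ is continuous and obeys the logarithmic law (11) (Sec. IV).
3. For classical spins and $h>0$, the table in Sec. V lists every ground state. The IC-SkX is given explicitly by Eq. (14).

The values of the phase boundaries and the general form of the states are due to [2]. The logarithm is the one predicted by field theory [4,6]. Our method is a cluster bound in the sense of Anderson [7], improved by terms that cancel between clusters, as in [8,9]. For this model a suitable choice of such terms makes the bound exact.

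## II. Plaquette form of the Hamiltonian in the $U(1)_{soc}$ basis

Following [1], rotate the spins on the odd columns (B) by $\pi$ about the $x$ axis and leave the even columns (A) alone. In this basis let $\psi_i=S_i^+/S$, $z_i=S_i^z/S$ and ${\rm Re}\,O=(O+O^\dagger)/2$. Then

$$
\mathcal H=-\sum_i\Big[z_iz_{i+x}+z_iz_{i+y}+{\rm Re}\big(\psi_i\psi_{i+x}^\dagger+e^{\pm i\theta}\psi_i\psi_{i+y}^\dagger\big)\pm2hz_i\Big], \tag{2}
$$

with the upper signs on A. The two Z-x states become the two fully polarized states, of energy $-2V$. We call $n_i=S-S_i^z$ the number of magnons at $i$, and $2S-n_i$ the number of holes.

Complex conjugation combined with $\psi_i\to(-1)^{i_y}\psi_i$ sends $\theta$ to $\pi-\theta$. This is the mirror transformation of [2], so we take $0<\theta\le\pi/2$.

*(a) The plaquette operator.*

Label the corners of a plaquette 1 (lower A), 2 (upper B), 3 (upper A) and 4 (lower B). Set $\varphi_{1,2}=e^{i\theta/2}\psi_{1,2}$ and $\varphi_{3,4}=e^{-i\theta/2}\psi_{3,4}$. For real $g$, let $w=c+is=(1+ig)e^{i\theta}$. Thus $(c,s)$ is an arbitrary point of the line $c\cos\theta+s\sin\theta=1$. Define

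$$
\begin{aligned}
K={}&4-(z_1+z_2)(z_3+z_4)-h(z_1-z_2+z_3-z_4)\\
&-{\rm Re}\big[\varphi_1^\dagger\varphi_3+\varphi_2^\dagger\varphi_4+w(\varphi_1^\dagger\varphi_4+\varphi_2^\dagger\varphi_3)\big].
\end{aligned} \tag{3}
$$

The term proportional to $g$ is the difference of the spin currents on the upper and lower horizontal bonds. It cancels in the sum over plaquettes $p$. Hence, for every $g$,

$$
\mathcal H=-2V+\tfrac12\sum_pK_p. \tag{4}
$$

The operator $K$ conserves the magnon number and annihilates both polarized states. It is invariant under the antiunitary map that reverses every $S^z$, fixes $S^x$ and $S^y$, and exchanges $1\leftrightarrow2$, $3\leftrightarrow4$. This map exchanges magnons and holes.

*(b) The transverse spectrum.*

The second line of (3) is $-\frac12\varphi^\dagger T\varphi$. In terms of Pauli matrices,

$$
T=\tau_x\otimes1+c\,\tau_x\otimes\tau_x-s\,\tau_y\otimes\tau_x .
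$$

Let $\Sigma=1\otimes\tau_z={\rm diag}(1,-1,1,-1)$. In $T-\epsilon\Sigma$, the $s$ term anticommutes with all the others. The sum of the others has eigenvalues $\pm1\pm R$, where $R=\sqrt{\epsilon^2+c^2}$. The largest eigenvalue of $T-\epsilon\Sigma$ is therefore

$$
\Lambda(\epsilon)=\sqrt{(1+R)^2+s^2}, \tag{5}
$$

and it is simple when $R>0$.

We will also use $K$ with unequal spins $S_i$, each normalized by its own length. Its one-magnon block has entries $(2+h\Sigma-T)_{ij}/\sqrt{S_iS_j}$. This block is nonnegative exactly when $\Lambda(h)\le2$.

*(c) The choice of $g$.*

We choose $g$ so that the top eigenvector extends to a wave on the whole lattice. For $r\ge r_0=\max(0,\cos\theta-\sigma^2)$, define $\Omega$, $\eta\ge0$, $k$ and $g$ by

$$
\Omega=r+\sigma^2,\quad \cosh\eta=\sqrt{\Omega^2+\sigma^2},\quad e^{ik}=\frac{\cos\theta\cosh\eta+i\sigma\sinh\eta}{\Omega},\quad g=\frac{\sigma\cos\theta}{\Omega}. \tag{6}
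$$

Then $c=r\cos\theta/\Omega$ and $s=(1+r)\sigma/\Omega>0$. Also put

$$
\epsilon_r=\frac{r\sinh\eta}{\Omega},\qquad \lambda_r=\frac{(1+r)\cosh\eta}{\Omega}. \tag{7}
$$

At $\epsilon=\epsilon_r$, Eq. (5) gives $R=r$ and $\Lambda=\lambda_r$, and also $\Lambda'=\tanh\eta$ if $r>0$. In the variables $\psi$, the top eigenvector is the restriction to the plaquette of

$$
u_i=e^{\mp\eta/2}e^{-iki_y}. \tag{8}
$$

Indeed, the eigenvalue equations are $\lambda_r\pm\epsilon_r=e^{-i(k\pm\theta)}+(1\pm ig)e^{\pm\eta}$ and their conjugates. They follow by substituting (6) and (7).

At $r=r_0$ we have $\epsilon_r=0$, and

$$
\lambda_{r_0}=h_{c2}\equiv\begin{cases}1+\cos\theta,&\theta\le\theta_1,\\ \sqrt{1+\sigma^{-2}},&\theta\ge\theta_1,\end{cases}\qquad \cos\theta_1=\frac{\sqrt5-1}{2}. \tag{9}
$$

This value is below 2. For $r>r_0$, the derivative $d\lambda_r/dr$ has the sign of $\Omega^3-\sigma^2\cos^2\theta$. It is positive because $\Omega>\sigma^2$ and $\Omega>\cos\theta$. Since $\lambda_r>1+r$, there is a unique $r_1\in(r_0,1)$ with $\lambda_{r_1}=2$. Define

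$$
h_{c1}=\epsilon_{r_1}. \tag{10}
$$

At this field all one-magnon blocks are nonnegative and annihilate $u$. So (10) is the field at which the one-magnon gap of [2] closes. At $\beta=\pi/4$ it equals $\sqrt3-1$.

## III. Z-x phase and the exact lower critical field $h_{c1}$

*(a) All spins $S\ge1$.*

Take $h=h_{c1}$ and $r=r_1$. The following property is proved in Appendix A.

**Plaquette positivity.** For spins $(S_1,S_2,S_3,S_4)=(1,1,\frac12,\frac12)$, the operator $K$ is nonnegative. It is positive definite in the sectors with 2, 3 and 4 magnons.

To pass to general spin, realize $S$ as the top multiplet of $j\otimes(S-j)$. By the projection theorem, the normalized spin of the first factor compresses to $\mathbf S/S$. Since $K$ is linear in each spin, the spin-$S$ operator $K$ is a compression of the mixed-spin operator tensored with the identity. Thus $K\ge0$ for every $S\ge1$. By (4), the Z-x states are ground states at $h_{c1}$.

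We will also need the kernel. The embedding sends an occupation pattern to a superposition of all ways of sharing its magnons between the factors, each with a nonzero coefficient. Different patterns go to disjoint sets of basis states. So a null vector can contain a pattern only if no sharing leaves 2, 3 or 4 magnons in the mixed plaquette.

The attainable numbers form an interval, which must then lie in $\{0,1\}$ or in $\{5,6\}$. In the first case the pattern has at most one magnon, or all its magnons sit on a single one of the sites 3, 4. The second case is the same for holes. The exchange $(1,2)\leftrightarrow(3,4)$ only conjugates $w$, so the same conclusion holds with sites 1, 2 in place of 3, 4. Together these give:

**For $S\ge1$, $K$ is positive definite in every sector with between $2$ and $8S-2$ magnons.**

*(b) Spin $1/2$.*

Now choose $(c,s)=(\cos\theta,2\sigma)/(1+\sigma^2)$. This minimizes $c^2+s^2/2$ on the allowed line, with value $1-h_*^2$. Appendix A shows that for four spins $1/2$, $K\ge0$ when $h^2+c^2+s^2/2\le1$. If this inequality is strict, the kernel is spanned by the two polarized states. So for $S=1/2$ the Z-x states are ground states for $h\le h_*$, and they are the only ones, with a uniform gap, for $h<h_*$.

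The true critical field for $S=1/2$ therefore lies in $[h_*,h_{c1}]$. At $\beta=\pi/4$ this interval is $[1/\sqrt2,\sqrt3-1]\approx[0.707,0.732]$. In general $h_{c1}^2-h_*^2<\sigma^4/2$, so its width is $O(\beta^3)$ at weak SOC.

*(c) The gap.*

Apply the embedding of (a) to the spin-$1/2$ result at $h=0$. For every $S$ it gives $\mathcal H(0)+2V\ge\kappa\mathcal N$. Here $\mathcal N$ counts the plaquettes that are not fully polarized, and $\kappa>0$ depends only on $S$ and $\theta$. Since $\mathcal H$ is affine in $h$, for $S\ge1$ we obtain

$$
\mathcal H(h)+2V\ge\kappa\,(1-h/h_{c1})\,\mathcal N,\qquad 0\le h\le h_{c1}.
$$

On the orthogonal complement of the two Z-x states, $\mathcal N\ge1$. This proves uniqueness and a uniform gap below $h_{c1}$. Above $h_{c1}$, a single magnon with momentum near that of (8) lowers the energy on large tori, because $\eta>0$. This completes result 1.

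## IV. C-IC transition at $h_{c1}$ and the onset of magnetization

Let $e_S(h)$ be the ground state energy per site in the thermodynamic limit. The magnetization per site along the field, in units of $S$, is $M=-e_S'(h)/2$, where either one-sided derivative may be used.

For $S\ge1$ and small $\delta=h-h_{c1}>0$,

$$
-2-e_S(h)\asymp\delta^2\ln\frac1\delta,\qquad M\asymp\delta\ln\frac1\delta. \tag{11}
$$

Here $\asymp$ means that the ratio lies between two positive constants depending only on $S$ and $\theta$.

The mechanism is supplied by Sec. III(a). A lone magnon costs only gradient energy, while two magnons on one plaquette cost a fixed positive amount. The magnons thus form a repulsive dilute Bose gas. Appendix B turns this into matching upper and lower bounds on the energy.

The law for $M$ then follows from concavity. With $b(\delta)=-2-e_S(h_{c1}+\delta)$, we have $b(\delta)/\delta\le2M\le b(2\delta)/\delta$. In particular, the magnetization has no jump at $h_{c1}$, and $M/\delta$ diverges there at every finite $S\ge1$.

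## V. IC-SkX, canted and FM phases: the exact classical phase diagram

Now let $(\psi_i,z_i)$ be classical unit vectors and let $h>0$.

*(a) The ground states.*

Every ground state has the form

$$
z_i=m\pm d,\qquad \psi_i=\sqrt{1-z_i^2}\;e^{i(\phi-ki_y)}, \tag{12}
$$

with the upper sign on A and $\phi$ arbitrary. The parameter $d$ is the physical magnetization. Up to the symmetry $(m,k)\to(-m,-k)$, the complete list is as follows.

| Phase | Field range | $m$ | $d$ | $k$ | Energy per site $e_{cl}$ |
|---|---|---|---|---|---|
| Z-x | $h\le h_{c1}$ | $1$ | $0$ | none | $-2$ |
| IC-SkX | $h_{c1}<h<h_+$ | Eq. (14) | Eq. (14) | Eq. (6) | $-\lambda_r-hd$ |
| Canted | $h_+\le h<h_{c2}$ | $0$ | $h/h_{c2}$ | $0$ | $-h_{c2}-h^2/h_{c2}$ |
| FM | $h\ge h_{c2}$ | $0$ | $1$ | none | $-2h$ |

For $\theta\ge\theta_1$, $h_+=h_{c2}$ and there is no canted phase. For $\theta<\theta_1$,

$$
h_+=(1+\cos\theta)\sqrt{\frac{\cos\theta\,(1-\cos\theta)}{\cos^2\theta+3\cos\theta-2}}, \tag{13}
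$$

which equals the field $h_L$ of [2].

The IC-SkX is parametrized by $r_0<r<r_1$:

$$
\begin{gathered}
m=t\,\epsilon_r,\qquad d=t\,(2-\lambda_r),\qquad h=\lambda_rd+\epsilon_rm,\\
t^{-2}=\epsilon_r^2+(2-\lambda_r)^2+\frac{2r\lambda_r(2-\lambda_r)}{1+r}.
\end{gathered} \tag{14}
$$

The statement is global. Every configuration on every torus has energy at least $Ve_{cl}$. Any periodic configuration, or translation-invariant ensemble, with energy density $e_{cl}$ consists of the listed states.

*(b) Global minimality.*

For an arbitrary plaquette configuration, define $m$ and $d$ by $m+d=(z_1+z_3)/2$ and $m-d=(z_2+z_4)/2$. Put $\rho=1-m^2-d^2$. For any real $\epsilon$,

$$
\begin{aligned}
(z_1+z_2)(z_3+z_4)&\le4m^2,\\
\varphi^\dagger T\varphi&\le\varphi^\dagger[\Lambda(\epsilon)+\epsilon\Sigma]\varphi,\\
|\varphi_1|^2+|\varphi_3|^2&\le2(\rho-2md),\\
|\varphi_2|^2+|\varphi_4|^2&\le2(\rho+2md).
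\end{aligned} \tag{15}
$$

The second inequality uses sublattice-dependent multipliers in the manner of Lyons and Kaplan [10], here for the transverse components only. Since $\Lambda(\epsilon)>|\epsilon|$, these inequalities combine to give

$$
\tfrac12K\ge E(m,d)\equiv\sup_\epsilon\big[2-2m^2-2hd-\Lambda(\epsilon)\rho+2\epsilon md\big]. \tag{16}
$$

Appendix C shows that $E$ has exactly one minimizer with $m\ge0$, and determines it. Choose $g$ from (6) in one of three ways:

- With $r=r_1$, the minimizer is $(1,0)$ for all $h\le h_{c1}$.
- With $r_0<r<r_1$ and $h$ given by (14), the minimizer is the pair $(m,d)$ in (14).
- With $r=r_0$, the minimizer is $(0,\min(1,h/h_{c2}))$ for all $h\ge h_+$.

In each case the state (12) saturates (15) on every plaquette. For the IC-SkX this holds at $\epsilon=\epsilon_r$, since $2md/\rho=\tanh\eta$ makes $\psi$ proportional to $u$. For the canted state the same is true with $\eta=\epsilon=0$. For the two collinear states it is immediate. So (12) minimizes every $K_p$, and by (4) it is a ground state.

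Conversely, a state of the same energy density must minimize every $K_p$. Equality in (15) forces $z_1=z_3$ and $z_2=z_4$. When $\rho>0$, it also forces $\varphi$ into the simple top eigenspace. Adjacent plaquettes share sites, so the sign of $m$ and the phase $\phi$ are common to all of them. This gives (12).

Finally, the field in (14) is continuous in $r$. It tends to $h_+$ as $r\to r_0$ and to $h_{c1}$ as $r\to r_1$. Uniqueness of the ground state implies that $h_{c1}<h_+$, and that different $r$ give different fields. So (14) covers $(h_{c1},h_+)$ exactly once, and the table is complete.

*(c) Consequences.*

The spin configuration is continuous across every boundary, so all classical transitions are continuous. For $\beta<\pi/4$, the relation $\tan k=\tan\theta\tanh\eta$ shows that $k$ decreases strictly with $h$ in the IC-SkX. There are no commensurate plateaus inside this phase.

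Lieb [11] showed that, for a Hamiltonian linear in each spin, the quantum ground state energy lies between the classical minima for spin lengths $S+1$ and $S$. With $a=1+1/S$, this gives

$$
a^2e_{cl}(h/a)\le e_S(h)\le e_{cl}(h).
$$

The table therefore gives the quantum energy to within $O(1/S)$. By concavity, the quantum magnetization converges to $d(h)$ as $S\to\infty$.

## VI. Discussions

For cold atoms, $S\ge1$ means two or more atoms per site. Within the spin model, the magnetization at zero temperature is then exactly zero up to $H=2JSh_{c1}$, with no $1/S$ correction to this field. The repulsive sign of the magnon interaction, on which the effective action of [3,4] relies, survives all quantum fluctuations down to $S=1$.

Some questions remain. For $S=1/2$ we have not decided whether the Z-x state survives in the window $h_*<h\le h_{c1}$. At finite $S$ we have not proved long-range incommensurate order above $h_{c1}$. The boundaries $h_L$ and $h_{c2}$ are established here only in the classical limit.

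## Appendix A: Positivity of the plaquette operator

*1. The parameters at $h_{c1}$.*

Let $r=r_1$, $h=h_{c1}$, $\nu=1-r$ and $W=|w|^2$. The conditions $R=r$ and $\Lambda=2$ give

$$
h^2+c^2=(1-\nu)^2,\qquad s^2=\nu(4-\nu),\qquad W=1+2\nu-h^2. \tag{A1}
$$

We claim that

$$
0<\nu<\min(0.3,\sigma^2),\qquad h\le1-\nu,\qquad h^2>\tfrac35\nu. \tag{A2}
$$

The bound $h\le1-\nu$ is immediate from (A1). At the parameter value $\cos^2\theta$, Eq. (7) gives $\lambda^2=4-3\sigma^4+\sigma^6<4$. Hence $r>\cos^2\theta$, which means $\nu<\sigma^2$ and $\Omega>1$.

Next, $4=(1+r)^2(1+\sigma^2/\Omega^2)$ implies $r>\sqrt2-1$. Since $\Omega\ge2\sigma\sqrt r$, it also implies $(1+r)^2[1+1/(4r)]\ge4$. The left side is convex in $r$ and is below 4 at both $0.4$ and $0.7$. So $r>0.7$. Finally,

$$
h^2=r^2\Big[\frac4{(1+r)^2}-\frac1{\Omega^2}\Big]>\frac{r^2\,\nu(4-\nu)}{(1+r)^2}>3.7\Big(\frac7{17}\Big)^2\nu>\tfrac35\nu .
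$$

Equation (A1) also gives $h^2+c^2+s^2/2=1+\nu^2/2$. Therefore $h_{c1}^2-h_*^2\le\nu^2/2<\sigma^4/2$.

For spins $(1,1,\frac12,\frac12)$, write the basis states as $(n_1n_2;n_3n_4)$. The diagonal element of $K$ is

$$
4-2(2-n_1-n_2)(1-n_3-n_4)+h(n_1-n_2+2n_3-2n_4).
$$

The hops $3\to1$ and $4\to2$ have matrix element $-\sqrt2$. The hops $4\to1$ and $3\to2$ have matrix element $-\sqrt2\,w$. The one-magnon sector is nonnegative by Sec. II. By magnon-hole symmetry, only the sectors with two and three magnons remain.

*2. Two magnons.*

The states $(20;00),(02;00),(11;00),(00;11)$ are not coupled to each other. Their diagonal elements are $4+2h,\ 4-2h,\ 4,\ 8$. We eliminate them by a Schur complement.

Let $y_+$ hold the amplitudes of $(10;10),(10;01)$, and $y_-$ those of $(01;01),(01;10)$. The remaining quadratic form is

$$
y_+^\dagger M_+y_++y_-^\dagger M_-y_--(y_++y_-)^\dagger N(y_++y_-),
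$$

where

$$
M_\pm=\begin{pmatrix}4\pm3h&0\\0&4\mp h\end{pmatrix}-\frac1{2\pm h}\begin{pmatrix}1&w\\\bar w&W\end{pmatrix},\qquad
N=\frac14\begin{pmatrix}3W&2\bar w+w\\2w+\bar w&3\end{pmatrix}.
$$

By (A1), $\det M_\pm=\Delta_\pm/(2\pm h)$, with

$$
\Delta_\pm=6(1\pm h)(4\pm h)-2\nu(4\pm3h).
$$

We have $\Delta_+\ge24-8\nu$, and $1-h\ge\nu$ gives $\Delta_-\ge16\nu$. Each $M_\pm$ is a positive definite matrix minus one of rank one, so its positive determinant implies $M_\pm>0$.

Put $\Gamma=M_+^{-1}+M_-^{-1}$. The form is positive definite exactly when both eigenvalues of $N\Gamma$ are below 1. These eigenvalues are real and nonnegative. Direct evaluation gives $\det N=s^2/2$ and

$$
\det\Gamma=\frac{\det(M_++M_-)}{\det M_+\det M_-}=\frac{32(6-2\nu-h^2)}{\Delta_+\Delta_-}.
$$

It also gives ${\rm tr}(NM_\pm^{-1})=t_\pm/\Delta_\pm$, with

$$
t_\pm=12+4\nu-\nu^2-\tfrac32h^2(3-\nu)\pm h\big(9+3\nu-\tfrac32h^2\big).
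$$

Consequently

$$
\begin{aligned}
\Delta_+\Delta_-\det(1-N\Gamma)&=\Delta_+\Delta_--t_+\Delta_--t_-\Delta_++16s^2(6-2\nu-h^2)\\
&=4\nu\big[5h^2(4-\nu)-4\nu(3-\nu)\big].
\end{aligned} \tag{A3}
$$

This is positive by (A2), so the two eigenvalues lie on the same side of 1. Their product is below 1, because

$$
16s^2(6-2\nu-h^2)<64\nu(6-2\nu)\le\Delta_+\Delta_-.
$$

Hence both eigenvalues are below 1.

*3. Three magnons.*

Eliminate the six states with $n_3+n_4=1$. They are mutually uncoupled, with diagonal elements $4\pm4h,\ 4\pm2h,\ 4,\ 4$.

Let $a_+,b_+$ be the amplitudes of $(21;00),(10;11)$, and $a_-,b_-$ those of $(12;00),(01;11)$. Define

$$
v_\pm=\begin{pmatrix}p_\pm\\q_\pm\end{pmatrix}=\begin{pmatrix}a_\pm+b_\pm\\\bar wa_\pm+wb_\pm\end{pmatrix},\qquad G=\begin{pmatrix}1&c\\c&W\end{pmatrix}.
$$

Then $\det G=s^2$ and $2(|a_\pm|^2+|b_\pm|^2)=v_\pm^\dagger G^{-1}v_\pm$. Twice the Schur complement is

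$$
\sum_\pm v_\pm^\dagger C_\pm^{-1}v_\pm-\frac{2|p_++q_-|^2}{2+h}-\frac{2|q_++p_-|^2}{2-h}, \tag{A4}
$$

where $C_\pm^{-1}=(6\pm h)G^{-1}-{\rm diag}\big(1,(1\pm h)^{-1}\big)$.

One finds $\det C_\pm^{-1}=D_\pm/[s^2(1\pm h)]$, with

$$
D_\pm=2(6\pm h)(1\pm h)(2\pm h)-\nu(8\pm2h+\nu).
$$

Both are positive by (A2); in particular $D_-\ge\nu(10-8.3)$. Since $G_{11}=1$, the matrix $(6\pm h)G^{-1}-{\rm diag}(1,0)$ is positive definite. The rank-one argument again gives $C_\pm>0$.

So (A4) is positive definite exactly when $Y=Y_++\tau_xY_-\tau_x$ is, where

$$
Y_\pm=\tfrac12\,{\rm diag}(1,1\mp h)-C_\pm=\frac1{2D_\pm}\begin{pmatrix}P_\pm&-2c(6\pm h)(1\pm h)\\-2c(6\pm h)(1\pm h)&Q_\pm\end{pmatrix}.
$$

The entries and determinants are

$$
\begin{aligned}
P_\pm&=2(6\pm h)(1\pm h)^2-\nu(3\nu\pm2h),\\
Q_\pm&=2(6\pm h)(1-h^2)-\nu(3\pm h)(8\pm2h+\nu),\\
\det Y_\pm&=-\nu(3\pm h)(3\nu\pm2h)/(4D_\pm).
\end{aligned}
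$$

Using (A1) once more,

$$
\begin{aligned}
4D_+D_-\det Y&=P_+P_-+Q_+Q_--8c^2(36-h^2)(1-h^2)-\nu\sum_\pm(3\pm h)(3\nu\pm2h)D_\mp\\
&=\nu\big[h^2(480+96\nu-24\nu^2-\nu^3)-4h^4(8-\nu)-36\nu(8-8\nu-\nu^2)\big].
\end{aligned} \tag{A5}
$$

The last bracket is concave in $h^2$. It is positive at $h^2=1$, and at $h^2=3\nu/5$ it equals $334.08\nu^2+23.04\nu^3-0.6\nu^4>0$. By (A2), $\det Y>0$ for all $\theta\in(0,\pi/2]$.

It follows that $Y_{11}$, which is continuous in $\theta$, never vanishes. As $\theta\to0$, we have $\nu,h\to0$ and $Y_{11}\to1/2$. Thus $Y>0$ throughout. This proves plaquette positivity.

*4. Four spins $1/2$.*

Here $h,c,s$ are arbitrary, subject to $s\ne0$ and $h^2+c^2+s^2/2\le1$. With $R^2=h^2+c^2$, this gives $\Lambda(h)^2\le4-(1-R)^2<4$. So the sectors with one and three magnons are positive definite.

In the two-magnon block of $K/2$, the states $(11;00),(00;11)$ have diagonal element 4. The other four have diagonal elements $2\pm2h,\ 2,\ 2$. Eliminate those four, and define $v=(p,q)$ from the two remaining amplitudes as above. The result is

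$$
2v^\dagger G^{-1}v-|p|^2-\frac{|q|^2}{1-h^2}.
$$

The first two terms together are positive definite. The determinant of the whole form is $2(1-h^2-c^2-s^2/2)/[s^2(1-h^2)]$. This proves the criterion used in Sec. III(b).

## Appendix B: The energy just above $h_{c1}$

We adapt the box method and the correlated trial states of the dilute Bose gas [12]. Write

$$
\mathcal H+2V=\mathcal H_c-2\delta\mathcal M,\qquad \mathcal M=\sum_i(-1)^{i_x}z_i,
$$

where $\mathcal H_c=\frac12\sum_pK_p$ at $h=h_{c1}$ and $r=r_1$. Constants $C$ depend only on $S$ and $\theta$.

Let $n_p$ be the number of magnons on $p$, and call $p$ *hard* if $2\le n_p\le8S-2$. We use two facts:

- On hard plaquettes $K_p\ge1/C$, by Sec. III(a).
- For $n_p=1$, the kernel of $K_p$ is spanned by $u$. So $K_p$ is bounded above and below by constant multiples of $\sum_{\langle ij\rangle\subset p}|\Psi_i/u_i-\Psi_j/u_j|^2$, where $\Psi_i$ is the amplitude for the magnon to be at $i$.

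*1. Lower bound.*

Divide the lattice into boxes of even side $L$, and drop the nonnegative plaquettes between boxes. Consider a normalized state $\Psi$ of one box.

Call a magnon *isolated* if every plaquette around it has $n_p=1$. Suppose a magnon is alone in some plaquette but is not isolated. Then two plaquettes around it share an edge, one with $n_p=1$ and the other with $n_p\ge2$. The second contains an empty site, so it has $n_p\le6S\le8S-2$ and is hard. The same holds for holes. Therefore

$$
|\mathcal M|\le4\mathcal N\le C\,(I+I'+N_{\rm hard}), \tag{B1}
$$

where $I$ and $I'$ count isolated magnons and isolated holes, and $N_{\rm hard}$ counts hard plaquettes.

Fix a nonempty occupation pattern $n$. Call a site *free* if all plaquettes around it are empty, and *marginal* if some but not all are. Let $n+e_i$ be the pattern with one magnon added at $i$. Set $F_n(i)=|\Psi(n+e_i)/u_i|$ on free sites and $F_n(i)=0$ elsewhere.

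Every neighbor of a free site is free or marginal. Adding a magnon at a marginal site produces a hard plaquette there, by the argument above. Differences of $F_n$ between free sites are thus controlled by the second fact. Differences between a free and a marginal site are controlled by both facts and the triangle inequality. Each term of $\mathcal H_c$ is used a bounded number of times, so

$$
\sum_n\sum_{\langle ij\rangle}|F_n(i)-F_n(j)|^2\le C\langle\mathcal H_c\rangle.
$$

The effective resistance between any two sites of an $L\times L$ grid is at most $C\ln L$ [13]. Since $F_n$ vanishes at an occupied site, every site $l$ obeys

$$
F_n(l)^2\le C\ln L\sum_{\langle ij\rangle}|F_n(i)-F_n(j)|^2.
$$

The sum of $|u_l|^2F_n(l)^2$ over $l$ and $n$ counts the isolated magnons. The omitted empty pattern contributes at most 1. Hence $\langle I\rangle\le1+CL^2\ln L\,\langle\mathcal H_c\rangle$. The same argument applies to $I'$. With (B1),

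$$
\langle\mathcal M\rangle\le C+CL^2\ln L\,\langle\mathcal H_c\rangle.
$$

Choose the largest even $L$ with $2C\delta L^2\ln L\le1$. Each box then has energy at least $-2C\delta$. This gives $e_S+2\ge-C\delta^2\ln(1/\delta)$.

*2. Upper bound.*

Place $q=\lfloor\ln L\rfloor$ magnons in each box, with wave function

$$
\Psi(i_1,\dots,i_q)=\prod_au_{i_a}\chi(i_a)\prod_{a<b}f(|i_a-i_b|).
$$

The cutoff $0\le\chi\le1$ equals 1 on the central square of side $L/2$, vanishes on the two outermost layers, and obeys $|\nabla\chi|\le C/L$. The pair factor is $f(\ell)=\ln(\ell/3)/\ln(\sqrt L/3)$ for $3\le\ell\le\sqrt L$. It is 0 below this range and 1 above it. Thus

$$
\sum|\nabla f|^2\le C/\ln L,\qquad \sum|\nabla f|\le C\sqrt L.
$$

Under the product measure with weight $|u\chi|^2$, some pair lies within distance $\sqrt L$ with probability $O(q^2/L)$. So the pair factors change the norm and the one-particle distribution only by $o(1)$. A magnon adds $1/S$ to $\mathcal M$ on B and $-1/S$ on A. Therefore $\langle\mathcal M\rangle=(q/S)[\tanh\eta+o(1)]$, with $\eta>0$.

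No plaquette holds two magnons, so only the gradient form contributes to the energy:

$$
\langle\mathcal H_c\rangle\le Cq\Big[\frac1{L^2}+\frac q{L^2\ln L}+\frac{q^2}{L^3}\Big]\le\frac{Cq}{L^2}.
$$

The three terms come from $\nabla\chi$, from squares of $\nabla f$, and from products of two different factors $\nabla f$.

Take $L^2$ to be a sufficiently large constant times $1/\delta$. Each box then has energy at most $-\delta q/C$. This gives $e_S+2\le-\delta^2\ln(1/\delta)/C$ and completes the proof of (11).

## Appendix C: The minimum of $E(m,d)$

Fix $h>0$, and fix $(c,s)$ with $s\ne0$ and $\Lambda(0)<2$. These conditions hold for every $r\in[r_0,r_1]$. Let $h_1>0$ solve $\Lambda(h_1)=2$.

The function $E$ is even in $m$, and replacing a negative $d$ by $-d$ lowers it. So we work on the triangle $m,d\ge0$, $m+d\le1$.

The function $\Lambda$ is even and strictly convex. Its derivative $\Lambda'=(1+R)\epsilon/(R\Lambda)$ tends to 1 as $\epsilon\to\infty$. Its Legendre transform is finite and continuous on $[-1,1]$, so $E$ is continuous on the triangle.

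For $m+d<1$, the supremum in (16) is attained at a unique $\epsilon\ge0$, and

$$
\epsilon=\frac{2md}{\rho}\,\frac{\Lambda R}{1+R},\qquad \tfrac12\partial_mE=\epsilon d-(2-\Lambda)m,\qquad \tfrac12\partial_dE=\Lambda d+\epsilon m-h. \tag{C1}
$$

If $c=0$, the maximum may lie at the kink $\epsilon=0$, where (C1) still holds.

*1. Interior critical points.*

By (C1), these have $0<\epsilon<h_1$. They are given exactly by (14), with $(\epsilon_r,\lambda_r,r)$ replaced by $(\epsilon,\Lambda,R)$. We show that their field decreases strictly with $\epsilon$.

Put $v=\Lambda-1-R>0$ and

$$
A=\Lambda(2-\Lambda)+\epsilon^2=2v+1-c^2-s^2,\qquad B=\frac{2v(2-\Lambda)}{1+R}.
$$

Then $t^{-2}=A-B$ and $h=tA$, so

$$
h^2=\frac{A}{1-B/A}.
$$

We have $d\Lambda/dR=(1+R)/\Lambda$ and $dv/dR=-v/\Lambda$. Also $A\ge\Lambda(2-\Lambda)$ and $2v\le2(\Lambda-1)<\Lambda$. Therefore

$$
0<-\frac{d\ln A}{dR}=\frac{2v}{\Lambda A}<\frac1{\Lambda(2-\Lambda)}<-\frac{d\ln B}{dR}.
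$$

Both $A$ and $B/A$ decrease, and hence so does $h$.

As $\epsilon\to h_1$, the field tends to $h_1$. As $\epsilon\to0$, it tends to $h_0=\Lambda(0)d_0$, where

$$
d_0^{-2}=1+\frac{2|c|\,\Lambda(0)}{(1+|c|)\,[2-\Lambda(0)]}. \tag{C2}
$$

So there is exactly one interior critical point when $h_1<h<h_0$, and none otherwise.

*2. The boundary.*

- The open edge $m+d=1$ contains no minimum. On approaching it, $\epsilon\to\infty$ and $\partial_mE\to+\infty$.
- The edge $d=0$, $m<1$ contains no minimum, since there $\partial_dE=-2h$.
- Near $(1,0)$, at fixed $\xi=2md/\rho$, we have $E=\rho\{2-h\xi+\sup_\epsilon[\epsilon\xi-\Lambda(\epsilon)]\}+O(\rho^2)$. For $\xi=\Lambda'(h)$ the coefficient of $\rho$ is $2-\Lambda(h)$. So $(1,0)$ is not a minimum if $h>h_1$.
- On $m=0$, the only candidate is $d=\min(1,h/\Lambda(0))$. If $h<h_0$, then $d<d_0$, and (C1) gives $\partial_mE<0$ for small $m>0$. So this point is not a minimum if $h<h_0$.

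For each $h$ exactly one candidate remains. It is $(1,0)$ for $h\le h_1$, the interior critical point for $h_1<h<h_0$, and the point on $m=0$ for $h\ge h_0$.

For $r=r_1$ we have $h_1=h_{c1}$. For $r_0<r<r_1$, the point (14) is the interior critical point, with $\epsilon=\epsilon_r$. For $r=r_0$ we have $c=r_0$ and $\Lambda(0)=h_{c2}$, and (C2) gives $h_0=h_+$. These are the three statements used in Sec. V(b).
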